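\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
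\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\NST}{\mathbf{NST}}
\newcommand{\HI}{\mathbf{HI}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\bir}{\mathrm{o}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\colim}{\varinjlim}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Th}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Birational motives and unramified cohomology in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

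\begin{abstract}
Kahn and Sujatha showed that the right adjoint to the inclusion of birational motives is given in degree $0$ by unramified cohomology, for homotopy invariant sheaves over a perfect field. We extend their theorem to all degrees, all fields and all complexes of Nisnevich sheaves with transfers. Under their hypotheses, we deduce a formula in degree $1$ in terms of divisorial valuations and Weil reciprocity.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $F$ be a field, and let $X$ be a smooth connected $F$-variety with function field $K$. The triangulated category $\DM^\bir$ of birational motives, due to Kahn and Sujatha \cite{KS}, sits in a chain of full embeddings
\[\DM^\bir\subset \DM^\eff\subset D(\NST),\]
where $\NST$ is the category of Nisnevich sheaves with transfers. The composite embedding has a right adjoint $R_\nr$. Suppose that $F$ is perfect and that $\sF$ lies in the category $\HI\subset\NST$ of homotopy invariant sheaves. The main theorem of \cite{KS} (Theorem 6.3.1 there) is the formula
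\begin{equation}\label{eqKS}\tag{$*$}
R^0_\nr\sF(X)=\Ker\Big(\sF(K)\xrightarrow{\ \partial\ }\prod_v\sF_{-1}(F(v))\Big),
\end{equation}
the product being over the divisorial valuations of $K$. It led Kahn and Sujatha to call the $R^q_\nr$ the higher derived functors of unramified cohomology. In \cite[\S 2]{KS2} they asked whether these really are derived functors.

We extend \eqref{eqKS} to all degrees. A \emph{marked variety} is a smooth affine variety $Y$ with a finite set $\Sigma$ of points, containing the generic ones. Marked varieties and the finite correspondences which respect markings form a category $\sP$. The objects marked by their generic points alone form the category $\sD$ of \emph{dominant correspondences}. On either category there is a sheaf $\Z(K)$, whose sections on $(Y,\Sigma)$ are the finite correspondences to $\Spec K$ from the semi-localisation of $Y$ at $\Sigma$. We define the \emph{unramified sections} of a Nisnevich sheaf $G$ on $\sP$ or $\sD$ by
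\[\Gamma_\nr(K,G)=\Hom(\Z(K),G).\]
In the situation of \eqref{eqKS}, it is elementary that $\Gamma_\nr(K,\sF)$ is the kernel of $\partial$ (Lemma \ref{l.H0}). So \eqref{eqKS} is the degree $0$ part of a special case of the following theorem.

\begin{Th}[cf.\ Theorems \ref{t.P} and \ref{t.D}]\label{T1}
Let $C$ be any complex of Nisnevich sheaves with transfers.\\
a) Over any field $F$ there are natural isomorphisms
\[R^q_\nr C(X)\iso R^q\Gamma_\nr(K,C)=\Ext^q(\Z(K),C)\qquad(q\in\Z),\]
where the derived functors are taken in Nisnevich sheaves on $\sP$.\\
b) Suppose that $F$ is perfect and that its exponential characteristic is invertible on $C$. Then the same holds with $\sD$ in place of $\sP$.
\end{Th}

Thus, in characteristic $0$, the whole complex $R\Gamma(X,R_\nr C)$ is determined by the way dominant correspondences act on $C$. In degree $1$, and in any characteristic, we make the answer as explicit as \eqref{eqKS}. Call a family $(g_v)\in\prod_v\sF_{-1}(F(v))$ \emph{reciprocal} if, for every regular proper integral curve $\Gamma$ over a function field $L/F$ and every $F$-embedding $K\subset L(\Gamma)$, the sum
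\[\sum_{w\in\Gamma^{(1)}} e(w/v)\,\Tr_{L(w)/L}(g_v)\]
is finite and equal to $0$. Here $v$ is the restriction of $w$ to $K$, and the terms where $v$ is trivial are omitted. Write $\Rec(K,\sF_{-1})$ for the group of reciprocal families.

\begin{Th}[cf.\ Theorem \ref{t.R1}]\label{T2}
If $F$ is perfect and $\sF\in\HI$, there is an exact sequence
\[0\to R^0_\nr\sF(X)\to\sF(K)\xrightarrow{\ \partial\ }\Rec(K,\sF_{-1})\to R^1_\nr\sF(X)\to 0.\]
\end{Th}

It is necessary to leave the category $\HI$ in Theorem \ref{T1}. Indeed, the question of \cite[\S 2]{KS2}, which is posed inside $\HI$, has a negative answer:

\begin{Th}[cf.\ Proposition \ref{p.enr}]
For $F=\C$, there is an injective object $\sI$ of $\HI$ with $R^1_\nr\sI\neq0$.
\end{Th}

The closest earlier work on $q>0$ is \cite{KS2}. It computes $R^q_\nr\bG_m$, and partly $R^q_\nr\mathcal{K}_2$, on smooth projective varieties over an algebraically closed field, by means of the slice filtration of $M(X)$. By the same method Kumallagov \cite{Kum} proved that $R^1_\nr$ commutes with direct sums when the exponential characteristic is inverted. Bondarko and Kumallagov \cite{BK} interpret $R_\nr$ and its higher analogues as truncation functors. In degree $0$ and for smooth proper $X$, Kai, Otabe and Yamazaki \cite{KOY} treat $\P^1$-invariant sheaves.

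Our proofs use no form of desingularisation, not even the local uniformisation of Abhyankar places on which the proof of \eqref{eqKS} in \cite{KS} relies. They borrow several known ideas. The cosimplicial scheme of \S\ref{s.move} is the affine cone over the simplices which, once semi-localised, compute the zeroth slice in the work of Levine and Kahn--Levine \cite{Lev,KL}. We move cycles on it by generic projection and translation, as in the moving lemmas of Chow and Bloch \cite{Rob,Bl}. The rescaling in \S\ref{s.pinch} is the one familiar from Eisenstein's theorem and N\'eron's dilatations \cite[\S3.2]{BLR}. Generic $0$-cycles and sites of dominant morphisms were studied, for other purposes, by Rovinsky and Jannsen \cite{Rov,JR}.

Two points are left open. We do not know whether Theorem \ref{T1} b) holds in degrees $\ge2$ without inverting the characteristic. Nor do we have a formula in terms of valuations alone for $q\ge2$.

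\subsection*{Notation}
Function fields are finitely generated over $F$, and $p$ is the exponential characteristic of $F$. We write $\sA$ for the category of smooth affine $F$-varieties, with the groups $c(Y',Y)$ of finite correspondences as morphisms. Nisnevich sheaves on $\sA$ are the same as objects of $\NST$. A correspondence $f$ has support $|f|$; it is \emph{elementary} if it is an integral subscheme. The transpose of the graph of a finite surjective morphism $\pi$ is ${}^t\pi$. Presheaves are extended to essentially smooth schemes by direct limits.

A \emph{module} over a preadditive category is a contravariant additive functor to abelian groups, and a \emph{left module} is a covariant one. Filtered direct limits of corepresentable left modules are flat. We assume $X$ affine, which is harmless. References to \cite{KS} follow the arXiv numbering.

\section{Marked varieties}

This section introduces the functor $\Gamma_\nr$ and reduces Theorem \ref{T1} to the birational invariance of one complex of presheaves (Proposition \ref{p.crit}). The field $F$ is arbitrary.

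\subsection{Marked correspondences}

\begin{defn}
A \emph{marked variety} is a pair $(Y,\Sigma)$, where $Y\in\sA$ and $\Sigma$ is a finite set of points of the scheme $Y$ containing its generic points. A \emph{marked correspondence} $(Y',\Sigma')\to(Y,\Sigma)$ is an element $f\in c(Y',Y)$ such that every point of $|f|$ lying over $\Sigma'$ maps to $\Sigma$.
\end{defn}

Marked correspondences compose, because $|g\circ f|$ is contained in the image of $|f|\times_Y|g|$. We get an additive category $\sP$. A variety given without a marking is understood to be marked by its generic points. These objects form the full subcategory $\sD$. Its morphisms are the correspondences all of whose components dominate a component of the target. In this section, $\sC$ stands for either $\sP$ or $\sD$. A presheaf with transfers becomes a $\sC$-module by forgetting the markings.

For a $\sC$-module $M$, put
\[\ell M(Y,\Sigma)=\colim_U M(U,\Sigma),\]
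where $U$ runs through the affine open neighbourhoods of $\Sigma$. This is again a $\sC$-module: since $|f|$ is finite over $Y'$, a marked correspondence $f$ maps some neighbourhood of $\Sigma'$ into any given $U$. We set
\[\Z(K)=\ell\,\sC(-,X).\]
For connected $Y$, the group $\Z(K)(Y,\Sigma)$ is free on those composite fields of $F(Y)$ and $K$ which are finite over $F(Y)$, and in which $K$ is integral over $\sO_{Y,\sigma}$ for all $\sigma\in\Sigma$. In particular $\Z(K)$ only depends on $K$. The group $\Z(K)(Y)$ only depends on $E=F(Y)$, and we also denote it by $\Z(K)(E)$.

\begin{lemma}\label{l.loc}
Let $B$ be a complex of $\sC$-modules such that $B\to\ell B$ is a quasi-isomorphism. Then $\RHom_\sC(\Z(K),B)\iso B(X)$.
\end{lemma}

\begin{proof}
The functor $\ell$ is exact, and the two natural maps $\ell\to\ell\circ\ell$ are equal and invertible. Hence $\ell$ is a localisation functor on the derived category, and $B$ is a local object. So $\RHom(\ell M,B)\iso\RHom(M,B)$ for all $M$. Take $M=\sC(-,X)$.
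\end{proof}

\subsection{Sheaves}
If $(Y,\Sigma)\in\sC$, we mark every affine \'etale $Y$-scheme by the inverse image of $\Sigma$. A $\sC$-module then restricts to a presheaf on the small affine Nisnevich site of $Y$. We call it a \emph{sheaf} if all these restrictions are sheaves, and write $\Sh(\sC)$ for the category of sheaves. The functor $\NST\to\Sh(\sC)$ is exact. The module $\Z(K)$ is a sheaf, since the integrality condition above is local for the \'etale topology.

\begin{lemma}\label{l.sh}
a) Sheafification on the small sites defines an exact left adjoint to the inclusion of $\Sh(\sC)$ into $\sC$-modules. In particular $\Sh(\sC)$ is a Grothendieck category.\\
b) For a complex $G$ in $\Sh(\sC)$, the derived functor of $G\mapsto G(Y,\Sigma)$ is $R\Gamma_\Nis(Y,G)$.
\end{lemma}

\begin{proof}
Without markings this is \cite[Th. 3.1.4 and Prop. 3.1.8]{V}; see \cite[Prop. 3.5.1]{KS} for unbounded complexes. These statements are formal consequences of one fact \cite[Prop. 3.1.3]{V}: for a Nisnevich cover $V\to Y$ and a henselian local scheme $T$ of a smooth variety, the complex
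\[\dots\to c(T,V\times_YV)\to c(T,V)\to c(T,Y)\to0\]
is exact. This complex is a direct sum of subcomplexes, indexed by the image in $T\times Y$ of an elementary correspondence. An elementary correspondence is marked if and only if this image is. So the marked version of the complex is a direct summand, and is exact too.
\end{proof}

\subsection{Unramified sections}

\begin{defn}
For $G\in\Sh(\sC)$ we put $\Gamma^\sC_\nr(K,G)=\Hom(\Z(K),G)$. The right derived functor of $\Gamma^\sC_\nr(K,-)$ on $\Sh(\sC)$ is written $R\Gamma^\sC_\nr(K,-)$.
\end{defn}

\begin{lemma}\label{l.H0}
Let $\sF\in\NST$ be such that $\sF(Y)\to\sF(F(Y))$ is injective for all connected $Y\in\sA$. Then $\Gamma^\sC_\nr(K,\sF)$ is the group of those $\alpha\in\sF(K)$ such that $z^*\alpha\in\sF(Y)$ for all such $Y$ and all $z\in\Z(K)(Y)$. If $F$ is perfect and $\sF\in\HI$, this is the right hand side of \eqref{eqKS}.
\end{lemma}

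\begin{proof}
We have $\sF\subset\ell\sF$. By Lemma \ref{l.loc}, the morphisms $\Z(K)\to\ell\sF$ are the maps $z\mapsto z^*\alpha$ with $\alpha\in\sF(K)$. Whether $z^*\alpha$ lies in $\sF(Y)$ can be tested in $\sF(F(Y))$, which gives the first claim.

Now let $F$ be perfect and $\sF\in\HI$. An element $\alpha$ as above extends to every smooth model of $K$, so $\partial\alpha=0$. Conversely, for an elementary $z$ the map $z^*$ is a restriction followed by a transfer. Both preserve the kernel of $\partial$, and this kernel is contained in $\sF(Y)$ \cite[Lemmas 6.2.2--6.2.4]{KS}.
\end{proof}

\subsection{A criterion}
Recall from \cite[Prop. 1.3.3, Th. 3.2.2 and Cor. 3.5.3]{KS} that $B\in D(\NST)$ lies in $\DM^\bir$ if and only if its cohomology sheaves invert dense open immersions. This is also equivalent to $R\Gamma_\Nis(-,B)$ inverting them, and then $H^q_\Nis(X,B)=\mathcal{H}^q(B)(X)$. Consider the complex of $\sA$-modules
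\[m_\sC:\ S\longmapsto \Z(K)\otimes^L_\sC c(S,-).\]
It is the derived left Kan extension of $\Z(K)$ along $\sC\to\sA$.

\begin{prop}\label{p.crit}
For $C\in D(\NST)$ there is a natural morphism
\begin{equation}\label{eq.comp}
R\Gamma_\Nis(X,R_\nr C)\to R\Gamma^\sC_\nr(K,C).
\end{equation}
Let $e\ge1$ be an integer. Suppose that $m_\sC(S)[1/e]\to m_\sC(U)[1/e]$ is a quasi-isomorphism for every dense open immersion $U\subset S$ in $\sA$. Then \eqref{eq.comp} is an isomorphism whenever $e$ is invertible on $C$.
\end{prop}

\begin{proof}
Let $I$ be a $K$-injective resolution of $C$ in $\NST$. By Lemma \ref{l.sh}, a $K$-injective resolution of $I$ in $\Sh(\sC)$ is $K$-injective as a complex of $\sC$-modules, and is objectwise quasi-isomorphic to $I$. Therefore
\begin{equation}\label{eq.adj}
R\Gamma^\sC_\nr(K,C)\simeq\RHom_\sC(\Z(K),I)\simeq\RHom_\NST(am_\sC,C),
\end{equation}
where $a$ denotes sheafification. For $B\in\DM^\bir$, the first isomorphism and Lemma \ref{l.loc} give $R\Gamma^\sC_\nr(K,B)\simeq R\Gamma_\Nis(X,B)$. We take $B=R_\nr C$, and define \eqref{eq.comp} by applying $R\Gamma^\sC_\nr(K,-)$ to the counit $R_\nr C\to C$.

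If $e$ is invertible on $C$, it is invertible on $R_\nr C$, so for both objects we may replace $am_\sC$ by $am_\sC[1/e]$ in \eqref{eq.adj}. By hypothesis the latter lies in $\DM^\bir$. We conclude by adjunction.
\end{proof}

\section{The comparison theorem}

Here we prove Theorem \ref{T1} a). The point is to resolve the left $\sP$-module $c(S,-)$ by corepresentable modules, after adjoining indeterminates (Lemma \ref{l.main}). The field $F$ is still arbitrary.

\subsection{Generic projections}
Let $Y\subset\A^N$ be a smooth connected closed subvariety of dimension $d$. Let $\pi:\A^N\to\A^d$ be the generic linear map. For an extension $E/F$, we write $E(\pi)$ for the field obtained by adjoining the $dN$ coefficients of $\pi$ as indeterminates. By Noether normalisation, $\pi:Y_{F(\pi)}\to\A^d_{F(\pi)}$ is finite and surjective.

\begin{lemma}\label{l.proj}
Let $y\in Y(E)$. Over $E(\pi)$, the fibre $\pi^{-1}\pi(y)$ consists of $y$, with multiplicity $1$, and of points lying over the generic point of $Y$. Consequently
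\[{}^t\pi\circ\pi=1+R,\]
where $R$ is an effective correspondence, and all points of $|R|$ above $y$ map to the generic point of $Y$.
\end{lemma}

\begin{proof}
The map $\pi$ is injective on the tangent space at $y$, hence \'etale at $y$. The pairs $(\lambda,y')\in\A^{dN}\times(Y_E-\{y\})$ with $\lambda(y'-y)=0$ form a vector bundle of rank $dN-d$ over $Y_E-\{y\}$. Its total space has pure dimension $dN$. So each of its points lying over the generic point of $\A^{dN}_E$ is a generic point, and maps to a generic point of $Y_E$.
\end{proof}

\subsection{A moving lemma}\label{s.move}
Fix a connected $S\in\sA$. Let $\Omega$ run through the nonempty affine open subsets of the spaces $\A^r$, $r\ge0$. With inclusions and coordinate projections they form an inverse system, whose limit is $\Spec F(u_1,u_2,\dots)$. For $n\geq 0$ put
\[T^n_\Omega=S\times\Omega\times\A^{n+1},\]
marked by the generic points of the subvarieties $S\times\Omega\times\A^J$, where $\emptyset\ne J\subseteq\{0,\dots,n\}$. A map $\theta:[n]\to[n']$ acts linearly by $e_j\mapsto e_{\theta(j)}$, and maps $\A^J$ onto $\A^{\theta(J)}$. So $T^\bullet_\Omega$ is a cosimplicial object of $\sP$. We get two chain complexes of left $\sP$-modules
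\[P_n(Y,\Sigma)=\colim_\Omega\sP(T^n_\Omega,(Y,\Sigma))\ \subseteq\ L_n(Y)=\colim_\Omega c(T^n_\Omega,Y).\]
Restriction to the origin augments them to $L_{-1}(Y)=\colim_\Omega c(S\times\Omega,Y)$.

\begin{lemma}[Main lemma]\label{l.main}
The complex $P_*$ is a flat resolution of $L_{-1}$.
\end{lemma}

\begin{proof}
Flatness is clear. The linear maps $\A^{n+2}\to\A^{n+1}$ given by $e_0\mapsto0$, $e_j\mapsto e_{j-1}$ contract the augmented complex $L_*\to L_{-1}$. It remains to show that $L_*(Y)/P_*(Y,\Sigma)$ is acyclic. We may assume $Y$ connected, of dimension $d$.

A given chain $w$ is defined over some $F_r=F(u_1,\dots,u_r)$. We use further variables $u_i$ as the coefficients of a generic projection $\pi:Y\to\A^d$, and as the coordinates of a generic vector $b\in\A^d$. For a function $\lambda$ on $\A^{n+1}$, let $\tau_\lambda$ denote translation by $\lambda b$, acting on correspondences with target $\A^d$. Let $\sigma_i:\A^{n+2}\to\A^{n+1}$ be the $i$-th codegeneracy, and let $t_j$ be the coordinate functions. For $w$ of degree $n$, defined over $F_r$, put
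\begin{align*}
h(w)&=\sum_{i=0}^n(-1)^i\ {}^t\pi\circ\tau_{t_{i+1}+\dots+t_{n+1}}(\pi\circ w\circ\sigma_i),\\
\rho(w)&={}^t\pi\circ\tau_{t_0+\dots+t_n}(\pi\circ w)-R\circ w.
\end{align*}
The first formula is the usual prism operator. Since ${}^t\pi\circ\pi=1+R$, it gives
\begin{equation}\label{eq.htp}
\delta h(w)+h(\delta w)=\rho(w)-w,
\end{equation}
where $\delta$ is the differential of $L_*$.

Let $\xi$ be a marked point over $F_r(\pi,b)$, lying above the marked point $\xi_0$ over $F_r$. The points of $|w|$, or of $|w\circ\sigma_i|$, above $\xi$ come by base change from points $y\in Y(E)$ with $E$ finite over $\kappa(\xi_0)$. Thus the coefficients of $\pi$ and $b$ are algebraically independent over $E$. A point above $\xi$ of a term involving $\tau$ is a point $y'$ with
\[\pi(y')=\pi(y)+\lambda b,\qquad\lambda\in\kappa(\xi_0).\]
If $\lambda\ne0$, the right hand side is generic in $\A^d_{F(\pi)}$, so $y'$ maps to the generic point of $Y$. If $\lambda=0$, then by Lemma \ref{l.proj} either $y'=y$ or $y'$ maps to the generic point.

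It follows that $h$ takes marked chains to marked chains. Moreover $\rho(w)$ is always marked. For its first term this is because $t_0+\dots+t_n$ vanishes at no marked point, and for its second term we use Lemma \ref{l.proj}. So if $\delta w$ is marked, \eqref{eq.htp} shows that $w$ is a boundary modulo marked chains.
\end{proof}

\subsection{$R_\nr$ as a derived functor}

\begin{thm}\label{t.P}
For $\sC=\sP$, the morphism \eqref{eq.comp} is an isomorphism for every $C\in D(\NST)$.
\end{thm}

\begin{proof}
We check the hypothesis of Proposition \ref{p.crit} with $e=1$. Let $U\subset S$ be a dense affine open subset, with $S$ connected. Lemma \ref{l.main} gives
\[\colim_\Omega m_\sP(S\times\Omega)\simeq\colim_\Omega\Z(K)(T^\bullet_\Omega),\]
compatibly with the same formula for $U$. The right hand side does not change when $S$ is replaced by $U$, because $U\times\Omega\times\A^{n+1}$ is a neighbourhood of the marked points. Hence, if $Q(\Omega)$ denotes the cone of $m_\sP(S\times\Omega)\to m_\sP(U\times\Omega)$, the complex $\colim Q(\Omega)$ is acyclic.

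Now $Q$ is a complex of $\sA$-modules. Every $\Omega$ carries a $0$-cycle of degree $1$: a rational point if $F$ is infinite, and a combination of two points of coprime degrees otherwise. So $H_*Q(\Spec F)\to H_*Q(\Omega)$ is injective for all $\Omega$. Therefore $Q(\Spec F)$ is acyclic.
\end{proof}

Together with Lemma \ref{l.H0}, this reproves \eqref{eqKS}. In higher degrees we get:

\begin{cor}
For $\sF\in\NST$ there is a first quadrant spectral sequence
\[E_1^{n,q}=\prod H^q_\Nis(Y_0,\sF)\ \Rightarrow\ R^{n+q}_\nr\sF(X).\]
The product is over the chains $Y_0\to\dots\to Y_n$ of elementary marked correspondences between connected marked varieties, together with a basis element of $\Z(K)(Y_n)$.
\end{cor}

\begin{proof}
Apply $\RHom_\sP(-,I)$ to the bar resolution of $\Z(K)$, and use \eqref{eq.adj}.
\end{proof}

\section{Dominant correspondences}

The cofaces of $T^\bullet_\Omega$ are not dominant, so Theorem \ref{T1} b) requires another argument. We thicken the generic point of $S$ to a henselian germ, and show that such a thickening always extends over $S$ (Lemma \ref{l.pinch}). Germs with a larger residue field also occur; Lemma \ref{l.germ} shows that they do not contribute.

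\subsection{Pinching}\label{s.pinch}
Call an $F$-algebra $B$ \emph{ind-smooth} if it is a domain and a filtered union of smooth subalgebras $B_i$. Such a ring is normal. For $Y\in\sA$ put
\[c(B,Y)=\colim c(\Spec B_i,Y),\qquad\sD(B,Y)=\colim\sD(\Spec B_i,Y).\]
If $E$ is the field of fractions of $B$, then $c(B,Y)$ is free on the closed points of $Y_E$ whose coordinates are integral over $B$. The subgroup $\sD(B,Y)$ is spanned by those which lie over a generic point of $Y$.

For a field $k$, let $k\{t_1,\dots,t_n\}$ be the henselian local ring of $\A^n_k$ at the origin. Let $\sO=k'\{t_1,\dots,t_n\}$ with $k'/k$ finite. An elementary correspondence from $\Spec\sO$ to $Y$ is a local scheme. The image of its closed point in $Y_k$ is its \emph{centre}.

\begin{lemma}\label{l.pinch}
Let $A$ be ind-smooth, with field of fractions $k$. Let $\sO=k\{t_1,\dots,t_n\}$, with maximal ideal $\fm$, and let $\sO'=A+\fm$.\\
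a) The ring $\sO'$ is ind-smooth, and $\sO$ is a localisation of $\sO'$.\\
b) An elementary $z\in c(\sO,Y)$ lies in $c(\sO',Y)$ if and only if its centre lies in $c(A,Y)$.
\end{lemma}

\begin{proof}
a) Clearly $\sO=(A-\{0\})^{-1}\sO'$. We must show that finitely many elements $a_j\in A$ and $f_j\in\fm$ lie in a smooth subalgebra of $\sO'$. By the local structure of \'etale maps, there are $x\in\fm$ and polynomials $P,G_j,H\in k[t,\xi]$ such that
\[P(t,x)=0,\qquad f_j=G_j(t,x)/H(t,x),\]
and such that $P=G_j=0$ and $\partial P/\partial\xi=H=1$ at the origin. Let $b\in A-\{0\}$ be a common denominator of their coefficients. Put $t'=t/b^2$ and $x'=x/b$; these elements lie in $\fm$. The polynomials
\[P'=b^{-1}P(b^2t',b\xi),\qquad G_j'=G_j(b^2t',b\xi),\qquad H'=H(b^2t',b\xi)\]
have coefficients in $A$. For $P'$ this is because every monomial of $P$ other than $\xi$ acquires a factor $b^2$. Choose a smooth subalgebra $A_0\subseteq A$ containing these coefficients and the $a_j$. Then
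\[B=A_0[t',\xi]\big[(H'\,\partial P'/\partial\xi)^{-1}\big]/(P')\]
is \'etale over $A_0[t']$. It maps to $\sO'$ by $\xi\mapsto x'$, since $H'$ and $\partial P'/\partial\xi$ go to $1+\fm\subseteq\sO'^*$. The kernel is a prime ideal which meets $A_0[t']$ in $0$, so it is a minimal prime. Thus the image of $B$ is smooth. It contains the $a_j$ and the $f_j$.

b) Let $y$ be the centre and let $f$ be a regular function on $Y$. The minimal polynomial of $f(z)$ has coefficients in $\sO$. By Hensel's lemma, its reduction modulo $\fm$ is a power of the minimal polynomial of $f(y)$ over $k$. As $A$ and $\sO'$ are normal, $f(z)$ is integral over $\sO'$ if and only if $f(y)$ is integral over $A$.
\end{proof}

\subsection{Modules over germs}
Let $k$ be a perfect field. A \emph{germ} is the henselisation $V^h_y$ of a smooth affine $k$-variety $V$ at a closed point $y$. It is isomorphic to $\Spec k'\{t_1,\dots,t_n\}$ with $k'=k(y)$. It is \emph{rational} if $k'=k$.

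Let $\sG(T,V^h_y)$ be the free abelian group on the elementary dominant $k$-correspondences from the germ $T$ to $V$ with centre $y$. Such a correspondence lifts uniquely, with its centre, to every Nisnevich neighbourhood of $y$. So these groups make germs into a preadditive category $\sG$. Correspondences act on $0$-cycles supported at closed points. This defines a left $\sG$-module $\be$ with $\be(T)=\Z\cdot[x_T]$, where $x_T$ is the closed point of $T$.

\begin{lemma}\label{l.germ}
If a $\sG$-module $M$ vanishes on rational germs, then $M\otimes^L_\sG\be=0$.
\end{lemma}

\begin{proof}
Let $T[m]$ be the germ of $T\times\A^m$ at $(x_T,0)$, and put $M^s(T)=\colim_m M(T[m])$, the limit being taken along the projections. We proceed in three steps.

(1) \emph{For any $M$, the map $\Tor_*(M,\be)\to\Tor_*(M^s,\be)$ is injective.} The formula $\mu\otimes[x_T]\mapsto\mu\otimes[x_{T[m]}]$, for $\mu\in M(T[m])$, defines a natural retraction $M^s\otimes\be\to M\otimes\be$. The functor $M\mapsto M^s$ is exact, and $\Tor_*(-,\be)$ is a universal homological $\delta$-functor. So the retraction extends to all degrees, and it remains a retraction by uniqueness.

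(2) \emph{If $M$ vanishes on rational germs and $T$ has residue field $k'$, then $M^s(\Spec k')\iso M^s(T)$.} Let $Q$ be the Weil restriction of $\A^n_{k'}$ to $k$, which is an affine space. Let $q:Q_{k'}\to Q$ be the projection. We have $Q_{k'}=\A^n_{k'}\times_{k'}Q'$ for a vector space $Q'$, where the first projection $\epsilon$ is the counit of adjunction. Put
\[\phi=\epsilon\circ{}^tq\circ q:\ Q_{k'}\to Q\to\A^n_{k'}.\]
A $\bar k$-point of $Q_{k'}$ is a pair $(\sigma,(x_\tau)_\tau)$, where $\sigma,\tau$ are $k$-embeddings of $k'$ into $\bar k$ and $x_\tau\in\bar k^n$. The map $\epsilon$ sends it to $(\sigma,x_\sigma)$, and $\phi$ sends it to $\sum_\tau[(\tau,x_\tau)]$. So $\phi-\epsilon$ factors through the projection to $Q'$. On $\A^n_{k'}\times_{k'}\A^n_{k'}\times_{k'}Q'$ we therefore have
\[\mathrm{pr}_1-\mathrm{pr}_2=\phi\circ\mathrm{pr}_{13}-\phi\circ\mathrm{pr}_{23}.\]
All these correspondences are dominant and preserve the origins, so this identity holds in $\sG$. As $\phi$ factors through a rational germ, we get $M(\mathrm{pr}_1)=M(\mathrm{pr}_2)$.

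For a finite set $J$, put $G(J)=M(\Spec k'\{t_j:j\in J\})$. This is a functor for injections, which we extend to infinite sets by direct limits. We have just seen that two injections with disjoint images, from a finite set into an infinite set, induce the same map on $G$. By comparison with a third one, so do any two such injections. Hence an injection between countably infinite sets induces the same map as a bijection, which is an isomorphism. The map $M^s(\Spec k')\to M^s(T)$ is of this form.

(3) Let $\sG_0\subset\sG$ be the full subcategory of germs of dimension $0$. The inclusion has a left adjoint $r$, which sends a germ to its closed point. By (2), $M^s\simeq r^*M_0$, where $M_0$ is the restriction of $M^s$ to $\sG_0$. The functor $r^*$ is exact and preserves representable modules, and the restriction of $\be$ to $\sG_0$ is corepresented by $\Spec k$. A free resolution of $M_0$ therefore gives
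\[M^s\otimes^L_\sG\be\simeq M_0(\Spec k)=0,\]
and we conclude by (1).
\end{proof}

\subsection{The comparison theorem for $\sD$}

\begin{thm}\label{t.D}
Suppose $F$ perfect. For $\sC=\sD$, the morphism \eqref{eq.comp} is an isomorphism for every $C\in D(\NST)$ on which $p$ is invertible.
\end{thm}

\begin{proof}
Let $S\in\sA$ be connected. Let $A$ be the perfect closure of its coordinate ring (the ring itself if $p=1$). It is ind-smooth, and its field of fractions $k$ is perfect. A finite surjective radicial morphism becomes invertible in $\sA[1/p]$, with inverse a multiple of its transpose. So $c(A,-)[1/p]=c(S,-)[1/p]$. As $k$ only depends on $F(S)$, Proposition \ref{p.crit} reduces us to showing that
\[\Z(K)\otimes^L_\sD W=0,\qquad\text{where }W=c(k,-)/c(A,-).\]
The group $W(Y)$ is free on the closed points of $Y_k$ which are not integral over $A$.

For a germ $T=\Spec\sO$ over $k$, let $\sW(T,Y)$ be the quotient of $\sD(\sO,Y)$ by the span of the elementary correspondences whose centre is integral over $A$. Precomposing with a morphism of $\sG$ does not change the centre. Postcomposing with a finite correspondence preserves its integrality. So $\sW$ is a $\sG$-module in $T$ and a left $\sD$-module in $Y$. The correspondences which are dominant over $Y_k$, and not only over $Y$, span a sub-bimodule
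\[\sW'(T,Y)=\bigoplus_{y\text{ not integral}}\sG\big(T,(Y_k)^h_y\big).\]
Restriction to the closed point of $T$ gives morphisms
\[\sW'\otimes^L_\sG\be\to\sW\otimes^L_\sG\be\to W\]
in the derived category of left $\sD$-modules. Their composition is an isomorphism by Yoneda's lemma. Therefore $\Z(K)\otimes^L_\sD W$ is a direct summand of
\[M_*\otimes^L_\sG\be,\qquad\text{where }M_*(T)=\Z(K)\otimes^L_\sD\sW(T,-).\]

Suppose that $T$ is rational. By Lemma \ref{l.pinch} b), $\sW(T,-)$ has the flat resolution $\sD(\sO',-)\to\sD(\sO,-)$. By Lemma \ref{l.pinch} a), $\Spec\sO\to\Spec\sO'$ is a limit of dense open immersions in $\sA$, and $\Z(K)$ inverts these. So $M_*(T)$ is acyclic. Lemma \ref{l.germ} thus applies to each homology module of $M_*$. Since $M_*$ is concentrated in homological degrees $\ge0$, we get $M_*\otimes^L_\sG\be=0$.
\end{proof}

\section{Residues and reciprocity}

In this section $F$ is perfect and $\sF\in\HI$. We deduce Theorem \ref{T2} from Theorem \ref{t.P}. The main step is a converse to Weil reciprocity: on a smooth variety, a reciprocal family is locally a family of residues (Proposition \ref{p.loc}).

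\subsection{Families of residues}
By D\'eglise \cite[Th. 3.7]{Deg}, there is a cycle module in the sense of Rost \cite{Rost} whose term of degree $-i$ is the contraction $\sF_{-i}$, for $i\ge0$. For $Y$ essentially smooth and connected, its cycle complex
\[G^*(Y):\quad\sF(F(Y))\xrightarrow{d}\bigoplus_{x\in Y^{(1)}}\sF_{-1}(F(x))\xrightarrow{d}\bigoplus_{x\in Y^{(2)}}\sF_{-2}(F(x))\to\cdots\]
is the Gersten complex of $\sF$. It computes the Nisnevich cohomology of $\sF$, with or without supports. We use the following facts from \cite[Def. 1.1, Prop. 2.2, Prop. 4.6 and Th. 6.1]{Rost}.
\begin{itemize}
\item Cycle complexes have flat pull-backs and proper push-forwards.
\item If $Y$ is semi-local, $G^*(Y)$ is exact in degrees $>0$.
\item Restriction to a purely transcendental extension is injective on $\sF_{-i}$.
\item On a proper curve, the sum of the transfers of the residues of an element is $0$ (Weil reciprocity).
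\end{itemize}
We also use that finitely many divisorial valuations of a function field are always divisors on a common smooth affine model. Such a model can be found inside a suitable normal projective one.

For a function field $E$, put $\Pi(E)=\prod_v\sF_{-1}(F(v))$, the product being over the divisorial valuations of $E$. For $E\subset E'$ we define a restriction and, if $E'/E$ is finite, a transfer:
\[(g_{E'})_w=e(w/v)\,(g_v)_{F(w)},\qquad(\Tr g')_v=\sum_{w\mid v}\Tr_{F(w)/F(v)}(g'_w).\]
In the first formula $v=w|_E$, and the component is $0$ if $v$ is trivial. Composing the two, we get $z^*:\Pi(E)\to\Pi(E_1)$ for $z\in\Z(E)(E_1)$. By the axioms of cycle modules, $\partial:\sF(E)\to\Pi(E)$ commutes with $z^*$. Each component of $z^*g$ involves finitely many components of $g$, and by semi-local exactness these are the residues of a single element of $\sF(E)$. Hence $z\mapsto z^*$ respects composition on $\Pi$, as it does on $\sF$.

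Let $\Rec(E)=\Rec(E,\sF_{-1})\subseteq\Pi(E)$ be the group of reciprocal families. It contains $\partial\sF(E)$. A transfer does not change the sums which define $\Rec$. So $g$ is reciprocal if and only if these sums are finite and zero for all the families $z^*g$. In particular $\Rec$ is stable under every $z^*$.

For a smooth model $Y$ of $E$, let $g|_Y$ denote the family $(g_x)_{x\in Y^{(1)}}$. If $g$ is reciprocal, then $g|_Y$ has finite support, so that $g|_Y\in G^1(Y)$. Indeed, let $t_1,\dots,t_n$ be a transcendence basis of $E$. It defines a quasi-finite map on a dense open subset of $Y$. So all but finitely many $x\in Y^{(1)}$ are trivial on one of the $n$ subfields obtained by omitting some $t_i$.

\subsection{Reciprocal families are locally principal}

\begin{lemma}\label{l.rat}
If $E=F(\P^n)$, then $\Rec(E)=\partial\sF(E)$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Let $g\in\Rec(E)$ and $\gamma=g|_{\P^n}$. Let $\P^n\xleftarrow{a}\Lambda\xrightarrow{b}\mathrm{Gr}$ be the universal family of lines. Reciprocity on the generic line says that $b_*a^*\gamma=0$. Hence $b_*a^*d\gamma=0$.

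Let $Z$ be the closure of the support of $d\gamma$, and suppose that $x$ is a generic point of $Z$. As $Z$ has codimension $2$ and is smooth at $x$, the generic line through $x$ meets $Z$ only in the reduced point $x$. So $b$ is injective on the set of generic points of $a^{-1}(Z)$, and preserves their residue fields. These fields are purely transcendental over the fields $F(x)$, so $(d\gamma)_x=0$. This contradiction shows that $d\gamma=0$.

Since $H^1(\A^n,\sF)=0$, we may subtract an element of $\partial\sF(E)$ from $g$ and assume that $\gamma$ is supported on the hyperplane at infinity. The inverse image of this hyperplane in $\Lambda$ is birational to $\mathrm{Gr}$, so $b_*a^*\gamma=0$ now gives $\gamma=0$. We claim that $g=0$.

Let $v$ be a divisorial valuation of $E$, with residue field $k$. Choose an isomorphism of $F$-algebras $\hat\sO_v\simeq k[[s]]$ inducing the identity on $k$. The generic point of $\P^n$ gives a point $(x_0:\dots:x_n)\in\P^n(k[[s]])$. Let $x_i^{<N}$ be the truncation of $x_i$ below degree $N\geq1$. Put $L=k(u_0,\dots,u_n)$ and
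\[\tilde x_i=x_i^{<N}+u_is^N\in L[s].\]
The map $s^{-N}\tilde x:\Spec L[1/s]\to\A^{n+1}_F$ is flat, since it is a translation in the variables $u_i$ followed by a projection. Its image thus consists of points of codimension $\le1$. So $\tilde x$ defines a dominant morphism $\P^1_L\to\P^n$, which sends each closed point other than $s=0$ to a point of codimension $\le1$. As $\gamma=0$, the family $g_{L(s)}$ vanishes at all these closed points.

Take a uniformiser of $v$, and generators of the coordinate ring of an affine model on which $v$ is a divisor. For $N$ large, their expansions along $x$ and along $\tilde x$ agree modulo $s^2$. Then the point $s=0$ induces $v$ on $E$, with ramification index $1$ and residue extension $k\subset L$. Reciprocity on $\P^1_L$ gives $(g_v)_L=0$, whence $g_v=0$.
\end{proof}

\begin{prop}\label{p.loc}
Let $Y\in\sA$ be connected, with function field $E$, and let $g\in\Rec(E)$. Then $g|_Y$ is a cocycle. If $\beta\in\sF(E)$ and $g|_U=d\beta$ on an open subset $U$, then $g_v=\partial_v\beta$ for every divisorial valuation $v$ with a centre on $U$.
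\end{prop}

\begin{proof}
Let $\pi$ and $R$ be as in Lemma \ref{l.proj}, and put $E'=E(\pi)$. The family $({}^t\pi)^*g_{E'}$ is reciprocal, and lives on a purely transcendental extension of $F$. So Lemma \ref{l.rat} gives an element $\alpha\in\sF(E')$ with
\[g_{E'}+R^*g_{E'}=\pi^*({}^t\pi)^*g_{E'}=\partial\alpha.\]
Fix $y\in Y$, and let $\sO$ be the local ring of $Y_{F(\pi)}$ at the point with residue field $F(y)(\pi)$. By Lemma \ref{l.proj}, the second projection maps the whole of $|R|\times\Spec\sO$ to the generic point of $Y$, the fibre product being taken along the first projection. Let $w$ be a divisorial valuation of $E'$ whose ring contains $\sO$. Its extensions to the components of $R$ are then trivial on the second copy of $E$, so $(R^*g_{E'})_w=0$. Thus
\begin{equation}\label{eq.loc}
(g_{E'})_w=\partial_w\alpha\qquad\text{whenever }\sO_w\supseteq\sO.
\end{equation}
The map $G^*(\Spec\sO_{Y,y})\to G^*(\Spec\sO)$ is injective, and by \eqref{eq.loc} it sends $g|_Y$ to $d\alpha$. So $g|_Y$ is a cocycle near $y$.

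If $y\in U$, then $d(\alpha-\beta)=0$ on $\Spec\sO$, that is, $\alpha-\beta\in\sF(\sO)$. Let $v$ have centre $y$, and let $w$ be its Gauss extension to $E'$. Then $\sO_w\supseteq\sO$, so $(g_{E'})_w=\partial_w\alpha=\partial_w\beta$. Since $e(w/v)=1$ and $F(w)=F(v)(\pi)$, we get $g_v=\partial_v\beta$.
\end{proof}

\subsection{$\Rec$ and $R^1_\nr\sF$}
Let $I$ be an injective resolution of $\sF$ in $\NST$, viewed as a complex of $\sP$-modules. Up to a shift, the cone of $I\to\ell I$ computes cohomology with supports in closed subsets disjoint from $\Sigma$. So it has no cohomology in negative degrees. Its $H^0$ is the $\sP$-module $\sZ$ such that $\sZ(Y,\Sigma)$ is the group of cocycles in $G^1(Y)$ whose support has closure disjoint from $\Sigma$. The map $\ell\sF\to\sZ$ is $d$. Theorem \ref{t.P}, \eqref{eq.adj} and Lemma \ref{l.loc} now give an exact sequence
\begin{equation}\label{eq.R1}
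0\to R^0_\nr\sF(X)\to\sF(K)\to\Hom_\sP(\Z(K),\sZ)\to R^1_\nr\sF(X)\to0.
\end{equation}

The first of the next two lemmas is the analogue in degree $1$ of \cite[Lemma 6.2.6]{KS}.

\begin{lemma}\label{l.PD}
Restriction $\Hom_\sP(\Z(K),\sZ)\to\Hom_\sD(\Z(K),\sZ)$ is bijective.
\end{lemma}

\begin{proof}
It is injective because $\sZ(Y,\Sigma)\subseteq\sZ(Y)$. Let $\phi$ be a morphism of $\sD$-modules. Let $z\in\Z(K)(Y,\Sigma)$, and let $f:(Y',\Sigma')\to(Y,\Sigma)$ be marked. We must show that $\phi(z)\in\sZ(Y,\Sigma)$ and that $f^*\phi(z)=\phi(zf)$.

Both claims hold if $z\in\sP((Y,\Sigma),V)$ for some smooth affine model $V$ of $K$, since then $\phi(z)=z^*\phi(1_V)$ and $\phi(zf)=(zf)^*\phi(1_V)$. Every $z$ is of this kind near $\Sigma$, which proves the first claim.

For the second claim we may assume that $Y'\in\sD$ and that $f$ is elementary. It suffices to work near a point $w\in Y'^{(1)}$. After shrinking $Y'$, the normalisation of $|f|$ is smooth. So $f$ is a dominant correspondence followed by a morphism, and we may assume that $f$ is a morphism.

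Put $A=\sO_{Y',w}$ and $k=F(Y')$. Let $\sO$ be the henselian local ring of $Y_k$ at the rational point defined by $f$. With $\sO'=A+\fm$, the map $f$ factors as
\[\Spec A\xrightarrow{\ i\ }\Spec\sO'\xrightarrow{\ j\ }Y,\]
where $j$ is dominant. The correspondence $zj$ is finite over $\sO$. The centres of its components have residue fields $k_\nu\supseteq K$, finite over $k$. Choose a smooth affine model $V$ of $K$ on which every valuation of a field $k_\nu$ above $w$ has a centre. As points of $V_k$, the centres of $zj$ are then integral over $A$.

By Lemma \ref{l.pinch}, $j$ is defined and $zj$ is a finite correspondence to $V$ over some smooth subalgebra $B\subseteq\sO'$. Mark $\Spec B$ by its generic point and by the image of $\Spec k$, and shrink $Y'$ so that it maps to $\Spec B$. Then $i$, $j$ and $zj$ are marked. Using first that $j$ is dominant, and then the case already treated, we find
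\[f^*\phi(z)=i^*\phi(zj)=\phi(zji)=\phi(zf).\qedhere\]
\end{proof}

\begin{lemma}\label{l.rec}
For $g\in\Rec(K)$ and $z\in\Z(K)(Y)$, put $\phi_g(z)=(z^*g)|_Y$. Then $g\mapsto\phi_g$ is an isomorphism $\Rec(K)\iso\Hom_\sD(\Z(K),\sZ)$.
\end{lemma}

\begin{proof}
By Proposition \ref{p.loc}, $\phi_g(z)\in\sZ(Y)$. Let $f\in\sD(Y',Y)$ and $w\in Y'^{(1)}$. Write $\phi_g(z)=d\beta$ near the finite set of points of $Y$ which correspond to $w$ under $f$. Then $f^*\phi_g(z)$ has component $\partial_w(f^*\beta)$ at $w$. By Proposition \ref{p.loc} again, so has $\phi_g(zf)$. Hence $\phi_g$ is a morphism. It determines $g$, since every divisorial valuation is a divisor on a smooth affine model.

Conversely, let $\phi$ be a morphism. Let $g_v$ be the component at $v$ of $\phi(1_V)$, where $V$ is a smooth affine model on which $v$ is a divisor. Two such models are isomorphic near $v$, so this defines $g\in\Pi(K)$.

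We check that $\phi(z)=(z^*g)|_Y$. Given $w\in Y^{(1)}$, choose $V$ such that all the valuations occurring in $(z^*g)_w$ are divisors on $V$. Shrink $V$ around them so that $\phi(1_V)=d\beta$. Near $w$, $z$ is a finite correspondence to $V$. So both sides have component $\partial_w(z^*\beta)$ at $w$.

It remains to see that $g$ is reciprocal. The sums in question are finite, since a regular curve over a function field is covered by finitely many localisations of objects of $\sA$. After a transfer, it is enough to consider a family $g'=z^*g$ on the curve $\P^1_L$. Let $\tilde Y$ be the blow-up of $\A^2_L$ at the origin, with its projections to $\A^2_L$ and $\P^1_L$. On each of these three schemes, $g'$ defines a cocycle which is locally a value of $\phi$. These cocycles are therefore compatible with the two projections. As $H^1(\A^2_L,\sF)=0$, the class of $g'|_{\P^1_L}$ dies in $H^1(\tilde Y,\sF)$. But $\tilde Y\to\P^1_L$ has a section. So $g'|_{\P^1_L}$ is a coboundary, and its sum is $0$ by Weil reciprocity.
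\end{proof}

\begin{thm}\label{t.R1}
There is a natural isomorphism
\[R^1_\nr\sF(X)\simeq\Rec(K,\sF_{-1})/\partial\sF(K).\]
\end{thm}

\begin{proof}
Lemmas \ref{l.PD} and \ref{l.rec} identify the middle map of \eqref{eq.R1} with $\partial:\sF(K)\to\Rec(K)$.
\end{proof}

\begin{rk}
The construction of \eqref{eq.R1} also applies to $R^q\Gamma^\sD_\nr(K,\sF)$. Lemma \ref{l.PD} therefore shows that, for $\sF\in\HI$ and $q\le1$, Theorem \ref{T1} b) holds without inverting $p$.
\end{rk}

\section{Counterexamples}

We finish by showing that three simpler forms of Theorem \ref{T1} are false.

\subsection{Deriving inside $\HI$}
The category $\HI$ has enough injectives. The next proposition therefore implies that $R^1_\nr$ is not the first derived functor of $R^0_\nr$ on $\HI$.

\begin{prop}\label{p.enr}
Let $F=\C$ and let $Y$ be an Enriques surface. Then $R^1_\nr\sI(Y)\ne0$ for every $\sI\in\HI$ which contains $\bG_m$.
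\end{prop}

\begin{proof}
The canonical class $\omega\in\Pic(Y)$ has order $2$. It lies in $R^1_\nr\bG_m(Y)$, which is the group of numerically trivial classes by \cite[Th. 1]{KS2}. It suffices to show that its image in $H^1_\Nis(Y,\sI)$ is nonzero. Otherwise $\omega$ is the boundary of a section $\beta\in(\sI/\bG_m)(Y)$. Subtracting a constant, we may assume that $\beta$ vanishes at a point $y_0\in Y(\C)$.

View $\beta$ as a morphism $h_0^\Nis(Y)\to\sI/\bG_m$. As a section, it is the image of $[\Delta_Y]-[y_0]\in\sN(Y)$, where $\sN=\Ker(h_0^\Nis(Y)\to\Z)$. By \cite[Th. 2.1.2]{KS}, $\sN(E)$ is the degree $0$ part of $CH_0(Y_E)$. This group vanishes over algebraically closed fields \cite{BKL}. So $\sN(\C)=0$ and the generator $[\Delta_Y]-[y_0]$ of $\sN$ is torsion. By Suslin's rigidity theorem \cite[Th. 7.20]{MVW}, the \'etale sheaf associated to $\sN$ is locally constant, hence zero.

Thus $\beta$ vanishes locally for the \'etale topology. So $\omega$ vanishes in $H^1_{\text{\'et}}(Y,\bG_m)=\Pic(Y)$, a contradiction.
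\end{proof}

\subsection{The r\^ole of correspondences}

\begin{ex}
In positive degrees, one cannot replace the correspondences in $\Z(K)$ by rational maps. Let $Y$ be a smooth projective curve of genus $>0$ over an algebraically closed field. Every rational map from a smooth variety to $Y$ is a morphism, so all classes in $\Pic(Y)$ have compatible pull-backs along such maps. However, $R^1_\nr\bG_m(Y)=\Pic^0(Y)$.
\end{ex}

\begin{ex}
Over an imperfect field, correspondences are already needed in degree $0$. Let $F=\mathbf{F}_p(a,b)$ with $p$ odd, and let $X$ be the smooth locus of the curve $y^2=(x^p-a)(x^p-b)$. The zero and the pole of $u=(x^p-a)/(x^p-b)$ are regular points which are not smooth. So $u$ is a unit on every smooth model of $K$. Its norm to $F(x)$ is $u^2$, which is not a unit on $\A^1$. By Lemma \ref{l.H0} and Theorem \ref{t.P}, $u\notin R^0_\nr\bG_m(X)$.
\end{ex}

\end{document}
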